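\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[The density version of Waring's problem over cyclic groups]{On the second-order term in the density version of Waring's problem over cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a modulus with least prime factor $P$. When $s\geq4$, or when $s=3$ and $k$ is odd, we determine up to $O(P^{-5/9})$ the largest relative density of a set of $k$-th powers in $\Z/W$ whose $s$-fold sumset is not the whole group. For squares, it exceeds $1/s$ by an explicit character sum of size $\gg P^{-1/2}$. When $s=3$ and $k$ is even, we show that no density below $1$ suffices for all moduli with large $P$.
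\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}

Let $k\geq2$ and $W>1$. We write $(\Z/W)^{(k)}$ for the set of $k$-th powers in $\Z/W$, and $P$ for the least prime factor of $W$. The density version of Waring's problem over $\Z/W$ asks for the value of
\[
\theta_{s,k}(W)=\max\left\{\frac{|A|}{|(\Z/W)^{(k)}|}:\ A\subset(\Z/W)^{(k)},\ sA\neq\Z/W\right\},
\]
where $sA$ is the $s$-fold sumset. The question goes back to the density theorems of Li and Pan \cite{LiPan} and Shao \cite{Shao} for primes, and of Salmensuu \cite{Salmensuu} for powers. For recent work on squares and prime squares in the integers, see \cite{LMRV} and \cite{Zhao}.

Lim \cite[Theorem 1.1]{Lim} proved that if $s\geq5$ and $\theta>1/s$, then $\theta_{s,2}(W)<\theta$ once $P$ exceeds some constant $M(s,\theta)$. Lim also showed that $1/s$ cannot be lowered, and left the endpoint open. The proof uses a restriction estimate above the exponent $4$, and so needs five variables. Chow, Lim and Mudgal \cite[Corollary 1.5]{CLM}, who measure density on the roots, obtained the threshold $1/s$ for all $k$ and all $s\geq3$, for moduli with a bounded number of prime factors. Both results locate the threshold up to $o(1)$ as $P\to\infty$.

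Our main theorem finds the next term, with no restriction on the number of prime factors. An arithmetic progression $I\subset\Z/p$ of length $\lfloor p/s\rfloor$ has $sI\neq\Z/p$, so we define
\[
\tau_{s,k}(p)=\max_I\frac{|I\cap(\Z/p)^{(k)}|}{|(\Z/p)^{(k)}|},
\]
the maximum being over all such progressions. Call a prime $p$ \emph{bad} if $-1$ is not a $k$-th power modulo $p$, and put
\[
\lambda_k(W)=\sum_{p\mid W,\ p\text{ bad}}\frac1p .
\]
There are no bad primes when $k$ is odd.

\begin{thm}\label{main}
Let $k\geq 2$. If $s\geq4$, or if $s=3$ and $k$ is odd, then for every $W>1$,
\[
\theta_{s,k}(W)=\max_{p\mid W}\tau_{s,k}(p)+O_{s,k}(P^{-5/9}).
\]
If $s=3$ and $k$ is even, the same holds with error $O_k(P^{-5/9}+\lambda_k(W))$. In particular, for $s\geq4$,
\begin{equation}\label{squares}
\theta_{s,2}(W)=\frac1s+\max_{p\mid W}\ \max_{a\in\Z}\ \frac1p\Biggl|\sum_{a<n\leq a+p/s}\left(\frac np\right)\Biggr|+O_s(P^{-5/9}).
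\end{equation}
\end{thm}

For large $P$, the middle term of \eqref{squares} is $\gg P^{-1/2}$, so \eqref{squares} is an asymptotic formula for $\theta_{s,2}(W)-1/s$. As a consequence, we determine up to logarithms how large the prime factors must be for the conclusion $sA=\Z/W$ in Lim's theorem. We also see that the endpoint fails.

\begin{cor}\label{roughness}
Let $k\geq2$, and suppose that $s\geq4$, or that $s=3$ and $k$ is odd. There are $C,c>0$, depending only on $s$ and $k$, with the following properties.
\begin{enumerate}
\item If $0<\epsilon<1$ and $P\geq C\epsilon^{-2}\log^2(2/\epsilon)$, then every $A\subset(\Z/W)^{(k)}$ of relative density at least $1/s+\epsilon$ has $sA=\Z/W$.
\item If $P\geq C$ and $(k,P-1)>1$, then $\theta_{s,k}(W)\geq1/s+cP^{-1/2}$.
\end{enumerate}
\end{cor}

For three even powers, the extra term in Theorem \ref{main} is necessary.

\begin{thm}\label{three}
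Let $k$ be even, and let $P$ be sufficiently large in terms of $k$. Then, for some $C,c>0$ depending only on $k$,
\[
\theta_{3,k}(W)\geq\frac13+c\min\{1,\lambda_k(W)\}-\frac CP .
\]
If $\lambda_k(W)>0$, then also $\theta_{3,k}(W)\geq1-18/\lambda_k(W)$.
\end{thm}

When $k$ is even, every prime $p\equiv3\bmod4$ is bad, so $\lambda_k(W)$ is unbounded however large $P$ is. Together with Remark \ref{two}, this settles the range of the threshold $1/s$: for all $s,k\geq2$,
\[
\limsup_{P\to\infty}\theta_{s,k}(W)=
\begin{cases}
1/s&\text{if $s\geq4$, or if $s=3$ and $k$ is odd,}\\
1&\text{otherwise.}
\end{cases}
\]

Lim's theorem also bounds the number of representations from below. On the way to Theorem \ref{main}, we extend that bound to four squares and to higher powers. Let $R(y)$ be the number of ordered $s$-tuples in $(\Z/W)^{(k)}$ with sum $y$.

\begin{thm}\label{counting}
Let $s\geq4$, $k\geq2$ and $\theta>1/s$. There are $M,c>0$, depending only on $s,k,\theta$, such that the following holds when $P\geq M$. If $A\subset(\Z/W)^{(k)}$ has relative density at least $\theta$, then each $y\in\Z/W$ is the sum of at least $cR(y)>0$ tuples in $A^s$. Moreover, $R(y)\geq cW^{-1}|(\Z/W)^{(k)}|^s$ if $s\geq5$ or $k=2$.
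\end{thm}

\subsection{Sketch of the proofs}

We work with a random solution $(X_1,\dots,X_s)$ of the equation, weighted so that each $X_j$ is almost uniform on the $k$-th powers. The weights come from one step of Sinkhorn's scaling \cite{Sinkhorn}. A different random representation with prescribed marginals is used by Zhao \cite{Zhao}.

In place of a restriction estimate, we show that $\E\prod_jf_j(X_j)$ is small unless $f_1$ correlates with a character. The proof is an induction on the prime factors that loses nothing at each step. From \cite[Section 3]{Lim} we borrow the use of vector-valued functions, and the separate treatment of functions close to a character. The statement resembles the inverse theorems of Bhangale, Khot, Liu and Minzer \cite{BKLM}, whose constants depend on the underlying distribution. Ours must be uniform in the primes.

Green's transference principle \cite{Green} and the inverse theorem for Kneser's inequality \cite{Kneser,Tao} then show that an extremal set is within $o(1)$ of the preimage of an arc under a character. To reach the error $P^{-5/9}$, we use a stability argument: we take the best approximating arcs and examine their endpoints at the scale of the approximation error. This scale may be below $P^{-1/2}$, and there we need Burgess's bound for partial Gauss sums \cite{Burgess}. For an earlier link between extremal subsets of the quadratic residues and character sums, see Schoen and Shkredov \cite{SS}.

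\subsection{Future directions}

We have not optimized the exponent $5/9$. Our proof uses compactness and gives no values for the implied constants. For three even powers, we find only the order of magnitude of the contribution of the bad primes, and its asymptotic size remains open.

\subsection{Road map}

Section \ref{sec:prelim} introduces the weights, and Section \ref{sec:corr} proves two correlation estimates for them. Section \ref{sec:transfer} contains the transference argument and the proof of Theorem \ref{counting}. Theorem \ref{main} is proved in Section \ref{sec:extremal}, and Corollary \ref{roughness} and Theorem \ref{three} in Section \ref{sec:examples}. The character sums are estimated in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Implied constants may depend on $s,k$ and on the parameters $K,\delta$ below. We assume throughout that $P$ is large in terms of these, since Theorem \ref{main} is trivial for bounded $P$. We set
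\[
\omega=P^{-7/25},\qquad \Delta=P^{-5/9},\qquad\text{so that}\quad \omega^2\log P\ll\Delta .
\]
The letter $q=p^n$ denotes a prime power exactly dividing $W$, and when working modulo $q$ we write $\rho=p^{-1/2}$. We identify $\Z/W$ with $\prod_q\Z/q$.

Let $e(x)=e^{2\pi ix}$ and $e_W(x)=e(x/W)$. Convolutions and the norms $\norm{\cdot}_1,\norm{\cdot}_2$ use the uniform probability measure, and $\widehat f(t)=\E_xf(x)e_W(-tx)$. For $\gamma\in\Z/W$, put $\phi_\gamma(x)=\gamma x/W\in\R/\Z$. The length of an arc $J\subset\R/\Z$ is $|J|$, and real intervals are viewed as arcs.

\subsection{Uniform weights}

A \emph{weight} is a nonnegative function $w$ of mean $1$. We also regard it as a probability measure, writing $w(S)=\E[w1_S]$.

\begin{defn}
A weight $w$ on $\Z/q$ is $K$-uniform if
\begin{enumerate}
\item[(U1)] $w\leq K$;
\item[(U2)] $|\widehat w(t)|\leq K\rho$ for all $t\neq0$;
\item[(U3)] for all $\gamma\neq0$, all $t$ and all arcs $J$,
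\[
\bigl|\E_x(w(x)-1)1_J(\gamma x/q)e_q(tx)\bigr|\leq Kp^{-7/25}(|J|+1/p)^{1/2}.
\]
\end{enumerate}
A weight on $\Z/W$ is $K$-uniform if it is a product of $K$-uniform weights on the factors $\Z/q$.
\end{defn}

Uniformity is preserved by translation and reflection. Also, if $w$ is $K$-uniform on $\Z/q$ and $w'$ is a bounded weight with $\norm{w'-w}_2\ll\rho$, then $w'$ is $O(1)$-uniform. This follows from Cauchy--Schwarz, as $\{x:\gamma x/q\in J\}$ has density $|J|+O(1/p)$.

The following proposition is proved in Appendix \ref{app}.

\begin{prop}\label{powers}
Let $\nu$ be the weight on $\Z/q$ proportional to the indicator of $(\Z/q)^{(k)}$. Then $\nu$ is $O(1)$-uniform, and
\begin{equation}\label{expansion}
\nu=1+\sum_\chi\chi+h,\qquad \norm h_\infty\ll1,\quad\norm h_1\ll1/p,
\end{equation}
where $\chi$ runs over the nonprincipal characters modulo $p$ of order dividing $k$. If $p\nmid z$, then $\nu*\nu(z)=1+O(\rho)$. If $p$ is not bad, then $\nu*\nu(z)\gg1$ for all $z$.
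\end{prop}

We will measure a set by the length of the shortest arc that carries as much weight:
\[
\ell_w(A)=\min\{|J|:\ \gamma\neq0,\ J\text{ a closed arc},\ w(\phi_\gamma^{-1}J)\geq w(A)\}.
\]

\begin{lem}\label{arcs}
Let $w$ be $K$-uniform on $\Z/W$, let $\gamma\neq0$, and let $J$ be an arc. Then
\begin{equation}\label{arc}
w(\phi_\gamma^{-1}J)=|J|+O(\omega|J|^{1/2}+\omega^2).
\end{equation}
If $\gamma$ is nonzero in two of the factors $\Z/q$, the error is $O(P^{-1}\log P)$. Furthermore, $\ell_w(A)=w(A)+O(\omega)$, and for $\xi\in[-1,1]$,
\begin{equation}\label{adjust}
w(A)\leq w(\phi_\gamma^{-1}J)+\xi\quad\Longrightarrow\quad \ell_w(A)\leq|J|+\xi+O(\omega|\xi|^{1/2}+\omega^2).
\end{equation}
\end{lem}

\begin{proof}
If $\gamma$ is nonzero in just one factor, apply (U3) with $t=0$. Otherwise, (U2) gives $|\widehat w(h\gamma)|\ll1/P$ for $1\leq h<P$, and we apply the Erd\H os--Tur\'an inequality
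\begin{equation}\label{ET}
\bigl|w(\phi_\gamma^{-1}J)-|J|\bigr|\ll\frac1P+\sum_{1\leq h<P}\frac{|\widehat w(h\gamma)|}h.
\end{equation}
The estimate $\ell_w(A)=w(A)+O(\omega)$ is immediate from \eqref{arc}. For \eqref{adjust}, change the length of $J$ by $\xi+C(\omega|\xi|^{1/2}+\omega^2)$ with $C$ large, stopping if the arc fills the circle. Then apply \eqref{arc} to the piece added or removed.
\end{proof}

\subsection{Regular systems}

\begin{defn}
Let $s\geq3$. A tuple $(w_1,\dots,w_s)$ of $K$-uniform weights on $\Z/W$ is a $K$-regular system if the following holds in every factor $\Z/q$. Let $r_j(x)$ be the value at $-x$ of the convolution of the $s-1$ weights other than $w_j$. Then $r_j\geq1/K$ on the support of $w_j$, for each $j$.
\end{defn}

Given such a system, let $X=(X_1,\dots,X_s)$ be a random solution of $x_1+\dots+x_s=0$, chosen with probability proportional to $\prod_jw_j(x_j)$. Its components in the different factors are independent. Let $m_j$ be the weight giving the law of $X_j$.

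In each factor we have $\sum_t|\widehat w_j(t)|^2\leq K$, so (U2) gives
\begin{equation}\label{local}
Z:=\sum_t\prod_j\widehat w_j(t)=1+O(\rho^{s-2}),\qquad \norm{r_j-1}_2\ll\rho^{s-2},\qquad m_j=\frac{w_jr_j}Z.
\end{equation}
Hence, in each factor, $m_j\asymp w_j$ pointwise and $m_j$ is $O(1)$-uniform.

\begin{lem}\label{decay}
If $t_1,\dots,t_s\in\Z/W$ are not all equal, then $\E\, e_W(\sum_jt_jX_j)\ll P^{-1/2}$.
\end{lem}

\begin{proof}
The expectation is a product over $q$ of the numbers $Z^{-1}\sum_t\prod_j\widehat w_j(t-t_j')$, where the $t_j'$ are the local frequencies. These numbers have modulus at most $1$. Choose $q$ for which the $t_j'$ are not all equal. For every $t$, one of the factors is $O(\rho)$ by (U2), and two of the others can be summed by Cauchy--Schwarz.
\end{proof}

Next, we arrange for the marginals to be close to given weights.

\begin{lem}\label{marginals}
Let $(\nu_1,\dots,\nu_s)$ be $K$-regular. There is an $O(1)$-regular system $(w_1,\dots,w_s)$, with $w_j=\nu_j$ if $s\geq4$, whose marginals satisfy
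\begin{equation}\label{close}
|m_j(S)-\nu_j(S)|\ll(\nu_j(S)/P)^{1/2}\qquad\text{for all }S\subset\Z/W.
\end{equation}
\end{lem}

\begin{proof}
It is enough that, in each factor, $m_j$ be proportional to $\nu_j(1+h_j)$ with $\norm{h_j}_2\ll1/p$. Indeed, the variance of $m_j/\nu_j$ under $\nu_j$ on $\Z/W$ is then $\prod_{p\mid W}(1+O(p^{-2}))-1\ll1/P$, and Cauchy--Schwarz gives \eqref{close}. For $s\geq4$, we use \eqref{local}.

Let $s=3$ and work modulo $q$. Form $r_j$ from the weights $\nu_i$. Put $v_j=\nu_j/r_j$ on the support of $\nu_j$, and $v_j=0$ elsewhere. Then $v_j$ is bounded, and $u_j=v_j-\nu_j$ satisfies $\norm{u_j}_2\ll\rho$. So the weights $w_j=v_j/\E v_j$ are $O(1)$-uniform. They form an $O(1)$-regular system, since $w_i*w_j=\nu_i*\nu_j+O(\rho)$ pointwise.

By (U2), $\norm{u_i*\nu_j-\E u_i}_2\ll\rho^2$, and $\norm{u_2*u_3}_\infty\ll\rho^2$. With $c=\E u_2+\E u_3\ll\rho$, it follows that
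\[
v_2*v_3(-x)=r_1(x)+c+g(x)=(1+c)r_1(x)+g'(x),\qquad\norm g_2,\norm{g'}_2\ll\rho^2 .
\]
Thus $m_1$ is proportional to $\nu_1(1+c+g'/r_1)$, as required. The other marginals are symmetric.
\end{proof}

\section{Correlation Estimates}\label{sec:corr}

In this section, $X$ comes from a $K$-regular system. For a function $f$ of the $j$-th variable, we write $\norm f=(\E|f(X_j)|^2)^{1/2}$.

\begin{thm}\label{inverse}
Let $0<\eta\leq1$, and define the seminorm
\[
N(f)=\max_{t\in\Z/W}|\E f(X_1)e_W(-tX_1)|+\eta\norm f .
\]
If all prime factors of $W$ are sufficiently large in terms of $s,K,\eta$, then for all $f_1,\dots,f_s:\Z/W\to\C$,
\[
\Bigl|\E\prod_{j=1}^sf_j(X_j)\Bigr|\leq N(f_1)^{1/2}\norm{f_1}^{1/2}\prod_{j=2}^s\norm{f_j}.
\]
\end{thm}

\begin{proof}
We induct on the number of prime factors, the case $W=1$ being clear. Write $W=qW'$ and $X_j=(Y_j,X_j')$. Let $H_j$ be the $L^2$ space of the law of $X_j'$, let $N'$ be the corresponding seminorm on $H_1$, and put $V(h_1,\dots,h_s)=\E\prod_jh_j(X_j')$. We have $N'(h)\leq2\norm h$, so by induction
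\begin{equation}\label{IH}
|V(h_1,\dots,h_s)|\leq N'(h_1)^{1/2}\norm{h_1}^{1/2}\prod_{j\geq2}\norm{h_j}\leq\sqrt2\prod_{j}\norm{h_j}.
\end{equation}

View a function $f$ of the $j$-th variable as a map $\Z/q\to H_j$. With $w_j,m_j$ denoting the weights modulo $q$, define
\[
f^\flat(t)=\E_x\,m_j(x)f(x)e_q(-tx),\qquad f^\sharp(t)=\E_x\,w_j(x)f(x)e_q(-tx).
\]
By \eqref{local}, Cauchy--Schwarz and Parseval,
\begin{equation}\label{transforms}
\norm{f^\flat(t)}\leq\norm f,\qquad\norm{f^\sharp(t)-f^\flat(t)}\ll\rho\norm f,\qquad\sum_t\norm{f^\sharp(t)}^2\ll\norm f^2 .
\end{equation}
Distinct characters have inner product $O(\rho)$ in $L^2(m_j)$. Bounding the norm of their Gram matrix gives
\begin{equation}\label{Bessel}
\sum_{t\in T}\norm{f^\flat(t)}^2\leq(1+O(|T|\rho))\norm f^2\qquad(T\subset\Z/q).
\end{equation}
Finally, Fourier inversion modulo $q$ gives
\begin{equation}\label{Fourier}
\Lambda(f_1,\dots,f_s):=\E\prod_jf_j(X_j)=Z^{-1}\sum_tV(f_1^\sharp(t),\dots,f_s^\sharp(t)).
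\end{equation}

Normalize so that $\norm{f_j}=1$ for all $j$, and write $N=N(f_1)\geq\eta$. Characters of $\Z/W$ are products of characters of its factors, so
\begin{equation}\label{children}
N'(f_1^\flat(t))\leq N,\qquad N'(f_1^\sharp(t))\leq N+O(\rho).
\end{equation}
We must show that $|\Lambda|\leq N^{1/2}$. Let $\epsilon>0$ be small in terms of $s,K$, and let $\zeta>0$ be small in terms of $s,K,\epsilon$. Below, $o(1)$ tends to zero as $p\to\infty$ with $\epsilon,\zeta,\eta$ fixed.

\medskip\noindent\underline{Case 1:} $\prod_j\norm{f_j^\flat(t)}\leq1-\epsilon$ for every $t$.

By \eqref{IH}, \eqref{Fourier} and \eqref{children},
\[
|\Lambda|\leq(1+o(1))N^{1/2}\sum_t\norm{f_1^\sharp(t)}^{1/2}\prod_{j\geq2}\norm{f_j^\sharp(t)}.
\]
The set $T=\{t:\norm{f_1^\sharp(t)}\geq\zeta\}$ has size $O(\zeta^{-2})$. By \eqref{transforms} and Cauchy--Schwarz in the factors $j=2,3$, the terms outside $T$ sum to $O(\zeta^{1/2})$. On $T$ we may replace $\norm{f_j^\sharp(t)}$ by $a_j(t)=\norm{f_j^\flat(t)}\leq1$, at a total cost of $o(1)$. By H\"older's inequality and \eqref{Bessel},
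\[
\sum_Ta_1^{1/2}a_2\cdots a_s\leq(1-\epsilon)^{1/6}\sum_T(a_1^2)^{1/6}(a_2^2)^{5/12}(a_3^2)^{5/12}\leq(1-\epsilon)^{1/6}+o(1).
\]
Hence $|\Lambda|\leq N^{1/2}\bigl((1-\epsilon)^{1/6}+O(\zeta^{1/2})+o(1)\bigr)\leq N^{1/2}$.

\medskip\noindent\underline{Case 2:} $\prod_j\norm{f_j^\flat(t_0)}>1-\epsilon$ for some $t_0$.

Since $\sum_jY_j=0$, multiplying every $f_j$ by $e_q(-t_0x)$ changes neither $\Lambda$ nor $N$. So assume $t_0=0$. Write $f_j=c_j+g_j$ with $c_j=f_j^\flat(0)$, and put $\beta^2=\sum_j\norm{g_j}^2$. Then $\norm{c_j}^2=1-\norm{g_j}^2$, and $\beta^2\leq2s\epsilon\leq1$. Expand $\Lambda$ into $2^s$ terms.

The term with no $g_j$ is $V(c_1,\dots,c_s)$. By \eqref{IH} and \eqref{children}, its modulus is at most
\[
N^{1/2}\prod_j(1-\norm{g_j}^2)^{1/4}\leq N^{1/2}e^{-\beta^2/4}\leq N^{1/2}(1-\beta^2/8).
\]
The terms with exactly one $g_j$ vanish, as $\E g_j(Y_j)=0$.

Consider a term containing some $g_i$ and $g_j$, and also some $c_l$. Apply \eqref{Fourier} and the last bound in \eqref{IH}. For $t\neq0$, we have $\norm{c_l^\sharp(t)}\leq|\widehat w_l(t)|\ll\rho$, so these frequencies contribute $O(\rho\beta^2)$ by \eqref{transforms}. The frequency $0$ contributes $O(\rho^2\beta^2)$, since $g_i^\flat(0)$ and $g_j^\flat(0)$ vanish.

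For the remaining term, note that $N'(g_1^\sharp(t))\leq N'(f_1^\sharp(t))+N'(c_1)\leq3N$. Therefore $\Lambda(g_1,\dots,g_s)\ll N^{1/2}\beta^{5/2}$, by \eqref{IH}, \eqref{transforms} and \eqref{Fourier}. Altogether,
\[
|\Lambda|\leq N^{1/2}\Bigl(1-\frac{\beta^2}8+O\bigl((\rho\eta^{-1/2}+\epsilon^{1/4})\beta^2\bigr)\Bigr)\leq N^{1/2}.\qedhere
\]
\end{proof}

The second estimate says that two of the variables are nearly independent, even on short arcs.

\begin{prop}\label{mixing}
Let $s=3$, $i\neq j$, $\gamma\neq0$ and $\omega^2\leq u\leq1$. Suppose that $f$ and $g$ are each supported on the preimage under $\phi_\gamma$ of an arc of length $u$. Then
\[
|\E f(X_i)g(X_j)-\E f(X_i)\,\E g(X_j)|\ll\omega u^{1/2}\norm f\norm g .
\]
\end{prop}

\begin{proof}
Take $(i,j)=(1,2)$ and $\norm f=\norm g=1$. By \eqref{arc}, the preimage of an arc of length $u$ under a nonzero character has measure $O(u)$ for each $w_l$ and $m_l$. This also holds on any subproduct of $\prod_q\Z/q$.

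On a single factor $\Z/q$, the difference to be estimated is
\[
Z^{-1}\E_{x,x'}(w_1f)(x)(w_2g)(x')(w_3-1)(-x-x')+\Bigl(Z^{-1}\E[w_1f]\,\E[w_2g]-\E[m_1f]\,\E[m_2g]\Bigr).
\]
Without any assumption on the supports, both terms are $O(\rho)$, by Parseval, (U2) and \eqref{transforms}. With the assumption, we may multiply $w_3-1$ by $1_J\circ\phi_\gamma$ for an arc $J$ of length at most $2u$. Then the first term is $O(\omega u^{1/2})$ by (U3). The four averages in the second term are $O(u^{1/2})$, so that term is $O(\rho u^{1/2})$.

In general, write the conditional expectation operator $L^2(m_2)\to L^2(m_1)$ as $T=\Pi+R$, where $\Pi$ takes the mean. The operator $T$ is the tensor product of the local operators, and each of these preserves constants and functions of mean zero. As in \cite{Witsenhausen}, the local bound $O(\rho)$ therefore gives $\norm R\ll P^{-1/2}$, on $\Z/W$ and on every subproduct. We also note that averaging $f$ or $g$ over a subproduct on which $\gamma\neq0$ gives a function of norm $O(u^{1/2})$, by Cauchy--Schwarz.

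Suppose that $W=W_1W_2$, with $W_1,W_2$ coprime and $\gamma$ nonzero modulo both. Then
\[
R=R_1\otimes\Pi_2+\Pi_1\otimes R_2+R_1\otimes R_2,
\]
which gives the bound $O(P^{-1/2}u+P^{-1})$. This suffices. Otherwise, $\gamma$ is nonzero in only one factor $\Z/q$, and we write $R=R_q\otimes T'+\Pi_q\otimes R'$, where the primes refer to $W/q$. Since $\norm{T'}\leq1$, the first operator contributes $O(\omega u^{1/2})$ by the local estimate. The second contributes $O(P^{-1/2}u)$.
\end{proof}

\section{Transference Principle}\label{sec:transfer}

We use Kneser's inequality and its inverse in the form given by Tao \cite[Corollary 1.2 and Theorem 1.5]{Tao}. Write $S+_0T=\{x:1_S*1_T(x)>0\}$.

\begin{thm}[Kneser, Tao]\label{Kneser}
Let $G$ be a compact connected abelian group with Haar probability measure $\mu$, and let $S,T\subset G$ have positive measure. Then
\[
\mu(S+_0T)\geq\min\{1,\mu(S)+\mu(T)\}.
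\]
If $\mu(S+_0T)=\mu(S)+\mu(T)<1$, then there are a continuous surjective homomorphism $\phi:G\to\R/\Z$ and closed arcs $I,J$ such that $S=\phi^{-1}I$ and $T=\phi^{-1}J$ up to null sets.
\end{thm}

In \cite[Theorem 1.5]{Tao}, the last conclusion holds up to sets of measure $\epsilon$, for every $\epsilon>0$. One passes to the limit as in \cite[Section 3]{Tao}. The Fourier coefficient of $1_S$ at $\phi$ stays bounded away from zero, so only finitely many $\phi$ occur, and the arcs converge along a subsequence.

\begin{prop}\label{transfer}
Fix $s\geq3$, $K$ and $\delta>0$. Consider a sequence of $K$-regular systems with $P\to\infty$, and sets $A_j\subset\Z/W$ such that
\[
m_j(A_j)\geq\delta,\qquad\Prob(X_j\in A_j\text{ for all }j)\to0 .
\]
Then $\sum_jm_j(A_j)\leq1+o(1)$.

Suppose also that $s=3$ and $\sum_jm_j(A_j)\geq1-o(1)$. Then there are reals $a_j,b_j$ with $\sum a_j=0$, $\sum b_j=1$ and $b_j-a_j\geq\delta$ such that, along a subsequence and for suitable $\gamma\neq0$,
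\[
m_j\bigl(A_j\triangle\phi_\gamma^{-1}[a_j,b_j]\bigr)\to0\qquad(j=1,2,3).
\]
\end{prop}

\begin{proof}
We build the dense model on a limit group, in the manner of \cite{Szegedy}. Pass to a subsequence on which $\sum_jm_j(A_j)$ tends to its upper limit, and take all limits along a nonprincipal ultrafilter. The ultraproduct $\Gamma$ of the groups $\Z/W$ is torsion-free, since $P\to\infty$. So the dual $G$ of the discrete group $\Gamma$ is compact and connected.

By choosing representatives for its frequencies, a trigonometric polynomial $Q$ on $G$ gives a function $\widetilde Q$ on each $\Z/W$. Lemma \ref{decay} shows that
\begin{equation}\label{limits}
\lim\E\widetilde Q(X_j)=\int Q\,d\mu,\qquad\lim\E\prod_j\widetilde Q_j(X_j)=Q_1*\dots*Q_s(0).
\end{equation}
By Cauchy--Schwarz and the first identity applied to $|Q|^2$, the linear functional $Q\mapsto\lim\E(1_{A_j}\widetilde Q)(X_j)$ is bounded on $L^2(G)$. So it equals $\int F_jQ\,d\mu$ for some $F_j\in L^2(G)$. We have $0\leq\int F_j|Q|^2\leq\int|Q|^2$ for all $Q$, hence $0\leq F_j\leq1$. Also $\int F_j=\lim m_j(A_j)$.

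Given $0<\epsilon<1$, choose $Q_j$ with $\norm{F_j-Q_j}_{L^2(G)}\leq\epsilon$. Every sequence of frequencies defines an element of $\Gamma$, so
\[
\lim\max_t\bigl|\E(1_{A_j}-\widetilde Q_j)(X_j)e_W(-tX_j)\bigr|\leq\epsilon .
\]
Replace the functions $1_{A_j}$ by $\widetilde Q_j$ one at a time. Theorem \ref{inverse}, with $\eta=\epsilon$ and the indices permuted, together with \eqref{limits}, gives $Q_1*\dots*Q_s(0)\ll\epsilon^{1/2}$. Letting $\epsilon\to0$, we get $F_1*\dots*F_s(0)=0$.

Put $S_j=\{F_j>0\}$. The set $U=(\cdots(S_1+_0S_2)\cdots)+_0S_{s-1}$ meets $-S_s$ in a null set. By Theorem \ref{Kneser},
\[
\min\Bigl\{1,\sum_{j<s}\mu(S_j)\Bigr\}\leq\mu(U)\leq1-\mu(S_s)<1.
\]
Hence $\sum_j\int F_j\leq\sum_j\mu(S_j)\leq1$, which is the first assertion.

Under the extra hypotheses, equality holds throughout. Thus $F_j=1_{S_j}$, and Theorem \ref{Kneser} gives $S_j=\phi^{-1}[a_j,b_j]$ for $j=1,2$. Since $-S_3$ is the complement of $U$, the same holds for $j=3$ with $a_3=-a_1-a_2$ and $b_3=1-b_1-b_2$. The character $\phi$ is represented by a sequence $\gamma\neq0$.

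As $F_j$ is an indicator function, expanding the square shows that
\[
\lim\E|(1_{A_j}-\widetilde Q)(X_j)|^2=\norm{F_j-Q}_{L^2(G)}^2 .
\]
Take $Q=Q_0\circ\phi$, with $Q_0$ a trigonometric polynomial approximating $1_{[a_j,b_j]}$ in $L^2(\R/\Z)$. Since $\phi_\gamma(X_j)$ equidistributes by \eqref{arc}, the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counting}]
Let $\nu$ be the weight proportional to the indicator of $(\Z/W)^{(k)}$. In each factor, a convolution of three or more uniform weights is $1+O(\rho)$ pointwise. So $(\nu,\dots,\nu,\nu(\cdot+y))$ is $O(1)$-regular, and $(X_1,\dots,X_{s-1},X_s+y)$ is uniformly distributed on the $R(y)$ representations of $y$. If no suitable $M,c$ existed, Lemma \ref{marginals} and Proposition \ref{transfer}, applied to $A,\dots,A,A-y$, would give $s\theta\leq1$.

Next, $R(y)=W^{-1}|(\Z/W)^{(k)}|^s\prod_qZ_q$, where $Z_q>0$ is the quantity $Z$ in \eqref{local}. For the last assertion, it suffices that $Z_q\geq1-O(p^{-3/2})$. This follows from \eqref{local} when $s\geq5$. Let $s=4$ and $k=2$, and use \eqref{expansion} modulo $q$. The quadratic Gauss sum has fourth power $p^2$, so $\widehat\nu(t)^4=p^{-2}+O(p^{-5/2})$ when $t$ has order $p$. The frequencies of larger order contribute at most $\sum_t|\widehat h(t)|^4\ll p^{-3}$. Therefore
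\[
Z_q=1+p^{-2}\sum_{a=1}^{p-1}e_p(ay)+O(p^{-3/2})\geq1-O(p^{-3/2}).\qedhere
\]
\end{proof}

\section{Extremal Sets}\label{sec:extremal}

The next theorem is the key to Theorem \ref{main}. It is a Cauchy--Davenport inequality relative to a regular system, with $\ell_w$ in place of cardinality.

\begin{thm}\label{threesets}
Let $(\nu_1,\nu_2,\nu_3)$ be $K$-regular. Suppose that $\nu_j(A_j)\geq\delta$ for each $j$, and that $0\notin A_1+A_2+A_3$. Then
\[
\ell_{\nu_1}(A_1)+\ell_{\nu_2}(A_2)+\ell_{\nu_3}(A_3)\leq1+O_{K,\delta}(\Delta).
\]
\end{thm}

\begin{proof}
Call the left side $L$, and suppose that $(L-1)/\Delta\to\infty$ along a sequence of examples. Then $P\to\infty$, and $\sum_j\nu_j(A_j)\geq1-o(1)$ by Lemma \ref{arcs}. Let $X$ and $m_j$ come from the system in Lemma \ref{marginals}. Apply Proposition \ref{transfer} with $\delta/2$, pass to the resulting subsequence, and write $\phi=\phi_\gamma$.

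Call a triple of arcs $I_j=[a_j,b_j]$ \emph{critical} if $\sum a_j=0$, $\sum b_j=1$ and $b_j-a_j\geq\delta/2$. Choose a critical triple minimizing
\[
\kappa=\sum_j\nu_j(A_j\triangle\phi^{-1}I_j).
\]
The minimum exists because this sum takes finitely many values. We know that $\kappa\to0$, so $|I_j|\geq\delta-o(1)$. By \eqref{adjust}, $L\leq1+O(\kappa+\omega^2)$. Hence $\Delta=o(\kappa)$, and
\begin{equation}\label{scale}
\omega^2\log P=o(\kappa).
\end{equation}
We will find a critical triple for which the sum is $o(\kappa)$, contradicting minimality.

By \eqref{arc}, \eqref{close} and \eqref{scale}, the preimage of an arc $J$ has measure $|J|+o(|J|+\kappa)$ under both $\nu_j$ and $m_j$. Also, a set of measure $O(\kappa)$ under one of these weights has the same measure under the other, up to $o(\kappa)$.

\medskip\noindent\underline{Step 1:} A covering inequality.

Let $u\geq\kappa$, let $J_1,J_3$ be arcs of length $O(u)$, and put $J_2=-J_1-J_3$. Let $B=A_3\cap\phi^{-1}J_3$, and let $D_j=\phi^{-1}J_j\setminus A_j$ for $j=1,2$. If $X_3\in B$ and $\phi(X_1)\in J_1$, then $\phi(X_2)\in J_2$. Since $0\notin A_1+A_2+A_3$, either $X_1\in D_1$ or $X_2\in D_2$. Thus
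\[
\Prob(X_3\in B,\ \phi(X_1)\in J_1)\leq\Prob(X_3\in B,\ X_1\in D_1)+\Prob(X_3\in B,\ X_2\in D_2).
\]
If $m_3(B)>0$, we apply Proposition \ref{mixing} to each term and divide by $m_3(B)$. This gives
\begin{equation}\label{cover}
m_1(\phi^{-1}J_1)\leq m_1(D_1)+m_2(D_2)+O\bigl(\omega u\,m_3(B)^{-1/2}\bigr).
\end{equation}
The same holds with the indices permuted.

\medskip\noindent\underline{Step 2:} Points far from the arcs.

Let $3\kappa\leq u\leq\delta/4$, and let $J_3$ be an arc of length $u$ at distance at least $u$ from $I_3$. Then
\[
-J_3=a_1+a_2+[z,z+u]\qquad\text{with }u\leq z\leq|I_1|+|I_2|-2u.
\]
Choose $v\in[0,|I_1|-u]$ with $z-v\in[u,|I_2|-u]$, and put $J_1=a_1+[v,v+u]$. Then $J_1\subset I_1$ and $J_2\subset I_2$, so $m_1(D_1)+m_2(D_2)\leq(1+o(1))\kappa$. The left side of \eqref{cover} is $(1+o(1))u$, and we deduce that $m_3(B)\ll\omega^2$.

Working dyadically from each endpoint, we can cover the points at distance at least $3\kappa$ from $I_3$ by $O(\log P)$ such arcs. By \eqref{scale} and symmetry, each $A_j$ has measure $o(\kappa)$ outside $\phi^{-1}[a_j-3\kappa,b_j+3\kappa]$.

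\medskip\noindent\underline{Step 3:} The endpoints.

Let $a_j'\geq a_j-3\kappa$ be the least real number with
\[
m_j\bigl(A_j\cap\phi^{-1}[a_j-3\kappa,a_j']\bigr)\geq\omega\kappa^{1/2}.
\]
We have $\omega\kappa^{1/2}=o(\kappa)$, while $A_j$ has measure at least $(2-o(1))\kappa$ over $[a_j,a_j+3\kappa]$. Hence $|a_j'-a_j|\leq3\kappa$. Define $b_j'$ symmetrically at the right endpoint, and let $I_j'=[a_j',b_j']$. By Step 2,
\begin{equation}\label{outside}
\nu_j(A_j\setminus\phi^{-1}I_j')=o(\kappa).
\end{equation}
Put
\[
t=-\sum_ja_j',\qquad t'=\sum_jb_j'-1,\qquad d=\sum_j\nu_j(\phi^{-1}I_j'\setminus A_j).
\]
Then $|t|,|t'|\leq9\kappa$, $d\ll\kappa$ and $\sum_j|I_j'|=1+t+t'$.

Let $d_j=\nu_j(\phi^{-1}[a_j',a_j'+15\kappa]\setminus A_j)$. If $t>0$, apply \eqref{cover} with
\[
u=\kappa,\qquad J_1=[a_1',a_1'+t],\qquad J_3=[a_3-3\kappa,a_3'].
\]
Here $J_2\subset[a_2',a_2'+15\kappa]$, and the error term is $O(\kappa(\omega^2/\kappa)^{1/4})=o(\kappa)$. So $t\leq d_1+d_2+o(\kappa)$. Averaging over the three pairs of indices gives
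\[
\max\{t,0\}\leq\tfrac23(d_1+d_2+d_3)+o(\kappa),
\]
which is trivially true for $t\leq0$ as well. The same argument applies to $t'$. The windows of length $15\kappa$ at the two ends of $I_j'$ are disjoint, so
\begin{equation}\label{twothirds}
\max\{t,0\}+\max\{t',0\}\leq\tfrac23d+o(\kappa).
\end{equation}

On the other hand, \eqref{outside} and \eqref{adjust} give
\[
1<L\leq1+t+t'-d+o(\kappa).
\]
Together with \eqref{twothirds}, this forces $d=o(\kappa)$, and then $t,t'=o(\kappa)$. Therefore $[a_1'+t,b_1'-t']$, $I_2'$, $I_3'$ is a critical triple whose symmetric differences with the $A_j$ have total measure $o(\kappa)$. This is the desired contradiction.
\end{proof}

From now on, $\nu$ is the weight on $\Z/W$ proportional to the indicator of $(\Z/W)^{(k)}$. We put $\lambda=\lambda_k(W)$ if $s=3$, and $\lambda=0$ if $s\geq4$.

\begin{thm}\label{manysets}
Let $s\geq3$, and let $A_1,\dots,A_s\subset(\Z/W)^{(k)}$ have relative density at least $\delta$. If $A_1+\dots+A_s\neq\Z/W$, then
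\[
\sum_{j=1}^s\ell_\nu(A_j)\leq1+O_{s,k,\delta}(\Delta+\lambda).
\]
\end{thm}

\begin{proof}
We may assume that $\delta\leq1/3$. Fix $y\notin A_1+\dots+A_s$, and write $\ell_j=\ell_\nu(A_j)$, so that $\ell_j\geq\delta-O(\omega)$.

\medskip\noindent\underline{When $s=3$:}

We may assume that $\lambda$ is small in terms of $k$ and $\delta$. Let $\nu'$ be $\nu$ conditioned on $x\not\equiv y\bmod p$ for every bad $p\mid W$. This changes the local weight at a bad prime by $O(1/p)$ in $L^1$, and keeps it bounded. So $\nu'$ is $O(1)$-uniform, and $\norm{\nu'-\nu}_1\ll\lambda$. By Proposition \ref{powers}, in each factor we have $\nu'*\nu'(y-x)\gg1$ on the support of $\nu'$. Hence $(\nu',\nu',\nu'(\cdot+y))$ is $O(1)$-regular. Theorem \ref{threesets} gives $\sum_j\ell_{\nu'}(A_j)\leq1+O(\Delta)$, and \eqref{adjust} gives $\ell_j\leq\ell_{\nu'}(A_j)+O(\lambda+\omega^2)$.

\medskip\noindent\underline{When $s\geq4$:}

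Let $\sigma$ be the weight proportional to the indicator of $\{z:z(y-z)\in(\Z/W)^\times\}$, and let $\sigma^-(z)=\sigma(-z)$. In each factor, $\sigma$ is bounded and $\norm{\sigma-1}_1\ll1/p$. So $\sigma$ is $O(1)$-uniform, and its nontrivial Fourier coefficients are $O(1/P)$. By \eqref{ET}, $\ell_\sigma(B)=\sigma(B)+O(\Delta)$ for every $B$, and likewise for $\sigma^-$. The three systems
\[
(\nu,\nu,\sigma^-),\qquad(\sigma,\nu,\sigma^-),\qquad(\sigma,\nu,\nu(\cdot+y))
\]
are $O(1)$-regular. Indeed, every local convolution involving $\sigma$ or $\sigma^-$ is $1+O(1/p)$, and $\nu*\nu$ is only evaluated at units.

Let $B_j=A_1+\dots+A_j$. We claim that
\begin{equation}\label{growth}
\sigma(B_j)\geq\min\{1-\delta,\ \ell_1+\dots+\ell_j\}-O(\Delta)\qquad(2\leq j\leq s-2).
\end{equation}
We use induction on $j$, and may assume that $\sigma(B_j)\leq1-\delta$. The set $C=\{z:-z\notin B_j\}$ has $\sigma^-(C)=1-\sigma(B_j)\geq\delta$, and $0\notin B_{j-1}+A_j+C$. For $j=2$, Theorem \ref{threesets} with the first system gives $\sigma(B_2)\geq\ell_1+\ell_2-O(\Delta)$. For $j>2$, we have $\sigma(B_{j-1})\geq\delta$ by induction, and the second system gives $\sigma(B_j)\geq\sigma(B_{j-1})+\ell_j-O(\Delta)$. This proves \eqref{growth}.

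Finally, the third system, with the sets $B_{s-2},A_{s-1},A_s-y$, gives
\[
\sigma(B_{s-2})+\ell_{s-1}+\ell_s\leq1+O(\Delta).
\]
Since $\ell_{s-1}+\ell_s\geq2\delta-O(\omega)$, the minimum in \eqref{growth} for $j=s-2$ cannot be $1-\delta$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{expansion}, the reduction of $\nu$ modulo a prime $p\mid W$ is within $O(1/p)$, in total variation, of the uniform measure on $(\Z/p)^{(k)}$. A progression $I$ of length $\lfloor p/s\rfloor$ has $|sI|\leq p-s+1<p$. Pulling back the best such progression, we get
\begin{equation}\label{lower}
\theta_{s,k}(W)\geq\tau_{s,k}(p)-O(1/p)\qquad(p\mid W).
\end{equation}
Averaging over translates of $I$ also shows that $\tau_{s,k}(p)\geq1/s-1/p$.

For the upper bound, let $A$ attain $\theta_{s,k}(W)$, so that $\nu(A)\geq1/(2s)$. Theorem \ref{manysets} gives $\ell_\nu(A)\leq1/s+O(\Delta+\lambda)$. By \eqref{arc}, there are $\gamma\neq0$ and an arc $J$ of length exactly $1/s$ with
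\[
\nu(A)\leq\nu(\phi_\gamma^{-1}J)+O(\Delta+\lambda).
\]
We distinguish three cases according to the order of $\gamma$.
\begin{itemize}
\item If the order is a prime $p$, then $\phi_\gamma^{-1}J$ is the preimage of a progression in $\Z/p$ of length $p/s+O(1)$. Its measure is at most $\tau_{s,k}(p)+O(1/p)$.
\item If the order is $p^m$ with $m\geq2$, then $\phi_\gamma^{-1}J$ has density $1/s+O(1/p)$ in every residue class modulo $p$. By \eqref{expansion}, its measure is $1/s+O(1/p)$.
\item If the order has two distinct prime factors, the measure is $1/s+O(P^{-1}\log P)$ by Lemma \ref{arcs}.
\end{itemize}
In each case, $\nu(A)\leq\max_{p\mid W}\tau_{s,k}(p)+O(\Delta+\lambda)$.

When $k=2$, the proportion of $(\Z/p)^{(2)}$ lying in $I$ is $1/s+p^{-1}\sum_{x\in I}(\frac xp)+O(1/p)$. A progression is a dilate of an interval, and dilation multiplies the character sum by a sign that we may choose. This gives \eqref{squares}.
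\end{proof}

\section{Counterexamples}\label{sec:examples}

\begin{proof}[Proof of Corollary \ref{roughness}]
By \eqref{expansion} and the P\'olya--Vinogradov inequality, $\tau_{s,k}(p)\leq1/s+O(p^{-1/2}\log p)$. So Theorem \ref{main} gives $\theta_{s,k}(W)\leq1/s+O(P^{-1/2}\log P)$, which implies (1).

For (2), let $\nu_P$ be the weight of the $k$-th powers modulo $P$. These have density at most $2/3$, so by Parseval $|\widehat\nu_P(t)|\gg P^{-1/2}$ for some $t\neq0$. Let $I=t^{-1}\{1,\dots,\lfloor P/s\rfloor\}$, and put $f(a)=\nu_P(I+a)-|I|/P$. Then $f$ has mean zero, and
\[
|\widehat f(t)|=|\widehat\nu_P(t)|\cdot\frac1P\Bigl|\sum_{1\leq n\leq P/s}e_P(n)\Bigr|\gg P^{-1/2}.
\]
Hence $\max f\geq\frac12\norm f_1\gg P^{-1/2}$. So $\tau_{s,k}(P)-1/s\gg P^{-1/2}$, and we conclude by \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Let $\mathcal B$ be a set of bad primes dividing $W$, and suppose that $y\equiv1\bmod p$ for all $p\in\mathcal B$. Both examples rest on one observation. If three $k$-th powers sum to $y$, and one of them is $1$ modulo some $p\in\mathcal B$, then the other two are $0$ modulo $p$.

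For $i=0,1$, let $N_i(x)$ be the number of $p\in\mathcal B$ with $x\equiv i\bmod p$. Under $\nu$, each $N_i$ is a sum of independent indicators. Call its mean $\mu_i$. All residues congruent to $1$ modulo $p$ are $k$-th powers modulo $q$, so
\[
\nu(x\equiv0\bmod p)\leq\nu(x\equiv1\bmod p),\qquad 1/p\leq\nu(x\equiv1\bmod p)\ll1/p .
\]
In particular, $\mu_0\leq\mu_1$.

First let $\mathcal B$ consist of all bad primes dividing $W$, so that $\mu_1\geq\lambda_k(W)$, and suppose this is positive. Take
\[
A=\{x\in(\Z/W)^{(k)}:\ N_1(x)>2\mu_1/3,\ N_0(x)<4\mu_1/3\}.
\]
If $x_1+x_2+x_3=y$, the observation gives $N_0(x_3)\geq N_1(x_1)+N_1(x_2)$. So $y\notin3A$. Both $N_i$ have variance at most $\mu_1$, and Chebyshev's inequality gives $\nu(A)\geq1-18/\mu_1$. This is the second assertion.

For the first, choose $\mathcal B$ not containing $P$ such that
\[
\min\{1/16,\ \lambda_k(W)-1/P\}\leq\mu_1\leq1/8 .
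\]
Choose a progression $I\subset\Z/P$ of length $\lfloor P/3\rfloor$ whose preimage has $\nu$-measure at least $1/3-O(1/P)$. We may take $y$ with $y\bmod P\notin3I$. Let $A$ consist of those $x\in(\Z/W)^{(k)}$ with $N_0(x)=0$ for which either $N_1(x)\geq1$ or $x\bmod P\in I$.

In a representation of $y$ by three elements of $A$, the observation forces $N_1=0$ for all three. They then lie over $I$, which is impossible. So $y\notin3A$. By independence,
\begin{align*}
\nu(A)&\geq\nu(N_0=0)-\tfrac23\,\nu(N_0=N_1=0)-O(1/P)\\
&\geq1-\mu_0-\tfrac23e^{-\mu_0-\mu_1}-O(1/P)\\
&\geq\tfrac13+\tfrac13(2\mu_1-\mu_0)-\tfrac13(\mu_0+\mu_1)^2-O(1/P).
\end{align*}
Since $\mu_0\leq\mu_1\leq1/8$, this is at least $1/3+\mu_1/6-O(1/P)$.
\end{proof}

\begin{rem}\label{two}
For $s=2$, let $W$ be a product of $r$ distinct large primes $p\equiv1\bmod k$. By Proposition \ref{powers}, the proportion of $x\in(\Z/p)^{(k)}$ for which $1-x$ is also a $k$-th power is $1/k+O(p^{-1/2})\leq2/3$. So the set of $x\in(\Z/W)^{(k)}$ with $1-x\notin(\Z/W)^{(k)}$ shows that $\theta_{2,k}(W)\geq1-(2/3)^r$.
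\end{rem}

\appendix
\section{Proof of Proposition \ref{powers}}\label{app}

Let $d=(k,p-1)$, and let $H$ be the group of nonzero $k$-th powers modulo $p$. By Hensel's lemma, a unit modulo $q$ is a $k$-th power if and only if its reduction lies in $H$. The nonunits have density $1/p$. Hence $\nu$ is bounded, and $\nu(x)=d\,1_H(x\bmod p)+O(1/p)$ for units $x$. This gives \eqref{expansion} and (U1). Gauss sums have modulus $p^{1/2}$, which gives (U2).

Up to $O(1/p)$, the value $\nu*\nu(z)$ is the convolution of $d\,1_H$ with itself on $\Z/p$. For $p\nmid z$, this is $1+O(\rho)$ by the usual bound for Jacobi sums. For $p\mid z$ and $-1\in H$, it equals $d(p-1)/p$.

It remains to check (U3). The function $h$ in \eqref{expansion} is handled by Cauchy--Schwarz, so it suffices to bound
\[
S=\E_{x\in\Z/q}\ \chi(x)1_J(\gamma x/q)e_q(tx)
\]
for a nonprincipal character $\chi$ modulo $p$. Let $Q$ be the order of $\gamma$.

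Suppose that $Q=p$. Then $S=0$ unless $pt=0$. In that case, a change of variable gives
\[
p|S|=\Bigl|\sum_{n_0<n\leq n_0+L}\chi(n)e_p(an)\Bigr|
\]
for some integers $a,n_0$ and $L\leq\min\{p,\ p|J|+1\}$. Burgess \cite{Burgess} proved that such a sum is $O_r(L^{1-1/r}p^{1/(4(r-1))}\log^2p)$ for every integer $r\geq2$; see also \cite{HBP}. (For $p\mid a$, the classical Burgess bound \cite[Chapter 12]{IK} is stronger.) By completion, the sum is also $O(p^{1/2}\log p)$. Taking $r=3$, we get
\[
p|S|\ll(L^{2/3}p^{1/8})^{3/4}(p^{1/2})^{1/4}\log^2p=L^{1/2}p^{7/32}\log^2p .
\]
So $S\ll(|J|+1/p)^{1/2}p^{-9/32}\log^2p$, which suffices because $9/32>7/25$.

Suppose that $Q\geq p^2$. Expand
\[
1_J(\gamma x/q)=\sum_{|b|<Q/2}c_b\,e_q(b\gamma x),\qquad|c_b|\leq\min\{|J|+1/Q,\ 1/|b|\}.
\]
The average $\E_x\chi(x)e_q((t+b\gamma)x)$ has modulus at most $\rho$, and it vanishes unless $p(t+b\gamma)=0$. This condition confines $b$ to one residue class modulo $Q/p\geq p$. Hence
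\[
S\ll\rho\bigl(|J|+p^{-1}\log p\bigr)\ll\rho\,(|J|+1/p)^{1/2},
\]
and (U3) follows. \qed

\end{document}
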